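# A short proof of Ma's theorem on local cohomology of ramified regular local rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ma showed that a local cohomology module of a ramified regular local ring can have infinitely many associated primes, and can have an infinite-dimensional socle. We give an elementary proof that works in every residue characteristic and quotes no earlier counterexample. The ideal is generated by squarefree monomials in a regular system of parameters. In residue characteristic 2 our rings have dimensions 10 and 8, in place of 12 and 10.

## 1. Introduction

### Previous results

Huneke [Hu] and Lyubeznik [L1] asked whether local cohomology modules of regular rings have finitely many associated primes and finite Bass numbers. The answer is yes for regular local rings that contain a field [HS, L1] or are unramified [L2]. Over singular hypersurfaces, Hartshorne [Ha] found an infinite-dimensional socle, and Singh [Si], Katzman [K] and Singh–Swanson [SS] found infinite sets of associated primes.

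Ma [Ma] answered both questions negatively. He constructed complete ramified regular local rings $R$ of residue characteristic 2 in which a module $H^6_J(R)$ has

- infinitely many associated primes, with $\dim R=12$;
- an infinite-dimensional socle, with $\dim R=10$. He reports that W. Zhang found this example independently.

Ma also notes versions of finite type. He indicates the changes needed for odd residue characteristic and leaves the details to the reader.

His is the simplest proof that we know of. It rests on three earlier results.

1. The computation by Datta–Switala–Zhang [DSZ] of the top local cohomology of Reisner's ideal over $\mathbb Z_2$; see also [HNPW]. Their proof uses an Ext computation, an injectivity theorem of Lyubeznik, and the Schmitt–Vogel bound on arithmetic rank.
2. The example of Singh–Swanson [SS, Theorem 4.1], whose proof studies the factors of a family of tridiagonal determinants.
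3. Hartshorne's example [Ha].

Ma places the first example and one of the others in disjoint sets of variables, and joins them by a Künneth formula and a long exact sequence.

The preprint [Bh] announces examples of dimensions 6 and 5, but these are not counterexamples. Its ideal $J=(x_1,y_1,y_2)$ is generated by part of a regular system of parameters. Hence $H^3_J(R)$ is the union of the modules $R/(x_1^m,y_1^m,y_2^m)$, and its only associated prime is $J$.

### The result

Fix a prime $p$. Let $V$ be a complete discrete valuation ring with maximal ideal $pV$ and residue field $k$, for example $V=\mathbb Z_p$. Put $n=6$ if $p=2$, and $n=3p+4$ otherwise. Write $x=x_1,\dots,x_n$.

**Theorem.** *Let $I$ be the squarefree monomial ideal in $x_1,\dots,x_n$ defined in Section 2.*

**(a)** *The module $H^4_I(R)$ has an infinite-dimensional socle, and so an infinite Bass number, for*
$$R=V[[x,u,v]]\,/\,\big(p-(ux_1-vx_2)\big).$$

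**(b)** *The module $H^4_I(R)$ has infinitely many associated primes for*
$$R=V[[x,u,v,s,t]]\,/\,\big(p-(ux_1-svx_2)(ux_1-tvx_2)\big).$$

In each case the relation is $p=f$, where $f$ lies in the square of the ideal of the variables and is nonzero modulo $p$. So $R$ is a complete ramified regular local ring of mixed characteristic, and the variables form a regular system of parameters. The dimension is $n+2$ in (a) and $n+4$ in (b).

### What is new

The existence of such modules is Ma's theorem. The smaller examples and the following simplifications are new.

- **There is no product construction.** We use the identity $H^4_I(R)\cong H^n_{(x)}(R/pR)$, which holds for every $\mathbb Z[x]$-algebra $R$. It lets the equation $p=f$ involve the variables of $I$ itself. The second ideal, the Künneth formula and the long exact sequence are then unnecessary.
- **None of the results 1–3 is used.** The identity is read off from the Čech complex. Part (a) then follows from two monomial identities, and part (b) from dividing $a^m$ by $(a-s)(a-t)$. No Ext modules or determinants appear.
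- **All primes $p$ are treated at once**, with full details.

Beyond basic commutative algebra, the only result used is the classical nerve theorem. The whole proof is in Sections 2 and 3. Section 4 recovers the finite type versions and Ma's two original examples.

### Credit for ideas

The idea of combining $p$-torsion of topological origin with an equation $p=f$ is Ma's. Dunce caps were used to produce such torsion by Singh–Walther [SW]. Formula (2) below is the integral form of a known description of local cohomology with monomial supports [Mu, EMS]. For $p=2$ and $R=\mathbb Z[x]$, Proposition 1 is due to [DSZ]. The polynomial in (a) is Hartshorne's, and the one in (b) is a monic variant of Katzman's. The link with ideals of the form $(a^m,b^m)$ is present in [K, SS].

## 2. The ideal

Take a disc and identify boundary points that differ by a rotation through a multiple of $2\pi/p$. This is the *$p$-fold dunce cap*. We use the following triangulation $\Delta$, which comes from a triangulation of the disc.

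- For $p=2$, take the six-vertex projective plane, with triangles
$$125,\ 126,\ 134,\ 136,\ 145,\ 234,\ 235,\ 246,\ 356,\ 456.$$
It is a hexagon with boundary $1,2,3,1,2,3$ and interior vertices $4,5,6$.
- For odd $p$, take a centre $o$, a ring of vertices $w_j$ for $j\in\mathbb Z/3p$, and boundary vertices $z_j$ that depend only on $j$ modulo 3. The triangles are $ow_jw_{j+1}$, $w_jw_{j+1}z_{j+1}$ and $w_jz_jz_{j+1}$.

Number the vertices by $[n]=\{1,\dots,n\}$. For $N\subseteq[n]$, let $\Delta_N$ consist of the faces contained in $N$. Then
$$H^2(\Delta;\mathbb Z)=\mathbb Z/p,\qquad H^2(\Delta_N;\mathbb Z)=0\quad\text{for }N\ne[n].\tag{1}$$

To see this, orient the triangles coherently in the disc. The group $H^2(\Delta;\mathbb Z)$ has one generator for each triangle and one relation for each edge. An interior edge equates its two triangles, and a boundary edge sets a sum of $p$ triangles equal to zero. So the group is $\mathbb Z/p$, and any one triangle generates it. Passing to a subcomplex sets the missing triangles equal to zero, and $\Delta_N$ misses a triangle if $N\neq[n]$.

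Let $P=\mathbb Z[x]$ and define
$$I=\Big(\prod_{i\notin F}x_i\ :\ F\text{ a triangle of }\Delta\Big)\subseteq P.$$
For $p=2$ this is Reisner's ideal, with the same ten generators as in [Ma].

We use the *nerve theorem* [Bj, Theorem 10.6]: if a finite simplicial complex is covered by subcomplexes all of whose nonempty intersections are contractible, then it is homotopy equivalent to the nerve of the cover.

**Proposition 1.** *For every Noetherian $P$-algebra $R$,*
$$H^4_I(R)\cong H^n_{(x)}(R/pR),\qquad H^i_I(R)=0\ \text{ for } i>4.$$

*Proof.* Let $C$ be the Čech complex of $P$ on the given generators of $I$. It is $\mathbb Z^n$-graded. Fix $\alpha\in\mathbb Z^n$ and put $N=\{i:\alpha_i<0\}$.

The complex $C$ has one summand, in cohomological degree $|\sigma|$, for each set $\sigma$ of triangles. This summand inverts the $x_i$ with $i\notin\bigcap_{F\in\sigma}F$, where the empty intersection is $[n]$. Its part of degree $\alpha$ is therefore $\mathbb Zx^\alpha$ if $N\cap\bigcap_{F\in\sigma}F=\varnothing$, and is zero otherwise.

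Thus $C_\alpha$ is a subcomplex, depending only on $N$, of the complex $K$ with one copy of $\mathbb Z$ for every $\sigma$. The complex $K$ is exact, being the augmented cochain complex of a simplex shifted by one.

If $N=\varnothing$, then $C_\alpha=K$. Otherwise $K/C_\alpha$ is the augmented cochain complex, shifted by one, of the nerve of the cover of $\Delta_N$ by the simplices $F\cap N$. The nonempty intersections of these are simplices, so
$$H^i(C)_\alpha\cong H^{i-1}(K/C_\alpha)\cong\widetilde H^{i-2}(\Delta_N;\mathbb Z).\tag{2}$$

Hence $H^i(C)=0$ for $i>4$. By (1), $H^4(C)_\alpha$ is $\mathbb Z/p$ if all $\alpha_i<0$, and is zero otherwise. Between two degrees with the same $N$, multiplication by $x_i$ is the identity map of the corresponding subcomplex of $K$. So, as $P$-modules,
$$H^4(C)\cong\bigoplus_{\alpha_1,\dots,\alpha_n<0}\mathbb F_p\,x^\alpha=H^n_{(x)}(P/pP).$$

Now tensor with $R$. The complex $C$ is bounded, consists of flat modules, and is exact above degree 4. So $C\otimes_PR$ is exact above degree 4, and
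$$H^4(C\otimes_PR)\cong H^4(C)\otimes_PR\cong H^n_{(x)}(R/pR).\qquad\square$$

## 3. Proof of the theorem

Put $a=ux_1$ and $b=vx_2$, and set

- $A=k$ and $f=a-b$ in case (a);
- $A=k[[s,t]]$ and $f=(a-sb)(a-tb)$ in case (b).

Then $R/pR=T/fT$, where $T=A[[x,u,v]]$. Let $E=H^n_{(x)}(T)$. This is the free $A[[u,v]]$-module on the monomials $x^\alpha$ with all $\alpha_i<0$; a monomial with some $\alpha_i\ge0$ is read as zero. Proposition 1 and the right exactness of $H^n_{(x)}$ give
$$H^4_I(R)\cong E/fE.$$
For $m\geq1$ put
$$e_m=\frac1{x_1^mx_2^m\,x_3\cdots x_n}\in E.$$

**Lemma 2.** *For any $f$ in the polynomial ring $A[a,b]$, the map*
$$\bigoplus_{m\ge1}A[a,b]/(a^m,b^m,f)\longrightarrow E/fE,\qquad (g_m)\longmapsto\sum_m g_me_m,$$
*is injective.*

*Proof.* Give $u^iv^jx^\alpha$ the weight $(i-\alpha_1,\ j-\alpha_2,\ -\alpha_3,\dots,-\alpha_n)$. The monomials of $E$ of weight $(m,m,1,\dots,1)$ are exactly the $a^ib^je_m$ with $0\le i,j<m$. Their $A$-span is
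$$A[a,b]\,e_m\cong A[a,b]/(a^m,b^m).$$
Since $a$ and $b$ have weight zero, discarding the terms of all other weights is an $A[a,b]$-linear projection of $E$ onto this span. If $\sum g_me_m\in fE$, applying these projections gives $g_m\in(a^m,b^m,f)$ for every $m$. $\square$

### Proof of (a)

In $E/fE$ put
$$\xi_m=a^{m-1}e_m=b^{m-1}e_m.$$
Since $k[a,b]/(a^m,b^m,a-b)=k[a]/(a^m)$, Lemma 2 shows that the $\xi_m$ are linearly independent over $k$.

The first expression for $\xi_m$ is killed by every $x_i$ with $i\ne2$, and the second is killed by $x_2$. Since $e_m=x_1x_2e_{m+1}$, we also have
$$u\,\xi_m=x_2\,\xi_{m+1}=0,\qquad v\,\xi_m=x_1\,\xi_{m+1}=0.$$
So every $\xi_m$ lies in the socle. $\square$

### Proof of (b)

For $m\ge2$ put $\eta_m=ab^{m-1}e_m\in E/fE$. We claim that
$$\operatorname{Ann}_A(\eta_m)=(h_m),\qquad\text{where } h_m=\frac{s^m-t^m}{s-t}.\tag{3}$$

By Lemma 2 we may compute in the degree $m$ part of $A[a,b]/(a^m,b^m,f)$. Setting $b=1$ identifies forms of degree $m$ with polynomials in $a$ of degree at most $m$. Modulo the monic polynomial $(a-s)(a-t)$, these form a free $A$-module with basis $1,a$.

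In this module $b^m$ becomes $1$ and $ab^{m-1}$ becomes $a$. The form $a^m$ becomes $h_ma+c_m$ for some $c_m\in A$, as one sees by evaluating the remainder at $a=s$ and $a=t$. The degree $m$ part is therefore
$$(A\cdot1\oplus A\cdot a)\,/\,\langle 1,\ h_ma+c_m\rangle\cong A/(h_m),$$
and $ab^{m-1}$ generates it. This proves (3).

The ideals $\sqrt{(h_\ell)}$, for primes $\ell\ne p$, are pairwise distinct. Indeed, let $\zeta\in\bar k$ be a primitive $\ell$-th root of unity. The substitution $s\mapsto\zeta t$ maps $A$ to the domain $\bar k[[t]]$, and it kills $h_m$ exactly when $\ell$ divides $m$.

By (3), the ideals $\sqrt{\operatorname{Ann}_R(\eta_\ell)}$ are then pairwise distinct as well. Each of them is an intersection of associated primes of $E/fE$, because the minimal primes over the annihilator of an element are associated. A finite set of primes has only finitely many intersections. So $E/fE$ has infinitely many associated primes. $\square$

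## 4. Complements

This section is not needed for the theorem. It shows that the same argument gives the other examples in [Ma].

### Rings of finite type

Let $W=V$, or let $W$ be $\mathbb Z$ or $\mathbb Z_{(p)}$ with $V=\mathbb Z_p$. Define $R_0$ by the equation in (a) or (b), using polynomials over $W$ in place of power series over $V$. Let $\mathfrak m$ be the maximal ideal generated by the variables. The $\mathfrak m$-adic completion of $R_0$ is $R$.

Let $R'$ be $R_0$ or any localization of it at elements outside $\mathfrak m$. For example, $R'$ may be the ramified regular local ring $(R_0)_{\mathfrak m}$. Since the regular locus of $R_0$ is open, $R'$ may also be chosen regular and of finite type over $W$.

The map $R'\to R$ is flat, and $H^4_I(R)=H^4_I(R')\otimes_{R'}R$.

In case (a), flat base change shows that the socles of these two modules at $\mathfrak m$ have the same dimension.

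In case (b), the elements $\eta_\ell$ are already defined in $H^4_I(R')\cong H^n_{(x)}(R'/pR')$. By flatness, their annihilators in $R'$ extend to their annihilators in $R$. So the annihilators in $R'$ have pairwise distinct radicals, and $H^4_I(R')$ has infinitely many associated primes.

### Ma's original examples

Take $p=2$, and now put $a=y_1y_3$, $b=y_2y_4$, $t=y_5$ and $s=y_6$. Ma's rings are $R=\mathbb Z_2[[x,y]]/(2+f)$, where

- $y=y_1,\dots,y_6$ and $f=sa^2+tab+sb^2$ in his Claim 1;
- $y=y_1,\dots,y_4$ and $f=a+b$ in his Claim 2.

His ideal is $J=I+(y_1,y_2)$. Its Čech complex is the tensor product of those of $I$ and $(y_1,y_2)$. Taking top cohomology and using Proposition 1 gives
$$H^6_J(R)\cong H^4_I(R)\otimes_RH^2_{(y_1,y_2)}(R)\cong H^8_{(y_1,y_2,x)}(R/2R).$$
This is the module $E/fE$ of Section 3, with $y_1,y_2,x_1,\dots,x_6$ in place of $x_1,\dots,x_n$, and with $u=y_3$, $v=y_4$. Since $a+b=a-b$ in characteristic 2, the proof of (a) gives Claim 2.

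For Claim 1, carry out the computation of (3) over $A[1/s]$, where $A=\mathbb F_2[[s,t]]$. It shows that $\operatorname{Ann}_A(\eta_m)A[1/s]$ is generated by the coefficient $q_m$ of $a$ in the remainder of $a^m$ modulo $a^2+(t/s)a+1$.

Let $\zeta\in\overline{\mathbb F}_2$ have odd prime order $\ell$. The substitution $t\mapsto(\zeta+\zeta^{-1})s$ maps $A[1/s]$ to $\overline{\mathbb F}_2((s))$ and turns this quadratic into $(a-\zeta)(a-\zeta^{-1})$. It therefore sends $q_m$ to
$$\frac{\zeta^m-\zeta^{-m}}{\zeta-\zeta^{-1}},$$
which vanishes exactly when $\ell$ divides $m$. So the annihilators of the $\eta_\ell$ have pairwise distinct radicals, and Claim 1 follows as in (b).
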